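\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\pen}[1]{\|#1\|_{\lambda,\kappa}}

\title{\bf A short proof of the excess risk bound for\\ sparse additive logistic classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Abramovich's sparse group Lasso and Slope classifiers for sparse additive models (SpAM). We give one short proof of the excess risk bound over Sobolev classes for both classifiers, using only classical probability inequalities. We also show that the bound is false in the generality in which it was stated: with a uniform design and one active feature, both classifiers can be inconsistent while the bound tends to zero. Our proof covers the original classifiers whenever the claimed rate is at most a small multiple of $n^{-1/4}$. For the Lasso this threshold is sharp up to a logarithm. If the fitted logits are constrained to be bounded, the proof covers every sparsity level, provided the number $d$ of features satisfies $\ln d\le\sqrt n$.
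\end{abstract}

\section{Introduction}

Let $Y\in\{0,1\}$ be a label to be predicted from features $\bX\in[0,1]^d$. Write $p(\bx)=P(Y=1|\bX=\bx)$ and let $g=\ln\frac{p}{1-p}$ be the logit. The error $R(\eta)=P(Y\ne\eta(\bX))$ is smallest for the Bayes rule $\eta^*=I\{g\ge0\}$. An estimator $\widehat g$ built from $n$ independent observations gives the rule $\widehat\eta=I\{\widehat g\ge0\}$, with excess risk $\cE(\widehat\eta,\eta^*)=\mE R(\widehat\eta)-R(\eta^*)$.

When $d$ is large, estimating $g$ requires some structure. A sparse additive model takes $g$ to be a sum of smooth univariate functions of $d_0$ unknown features. Penalized estimators for such models were studied in \cite{rllw09,mgb09,ky10,hss22}. Abramovich \cite{a24} expanded the components in an orthonormal series and penalized the logistic loss by a sparse group Lasso or Slope norm, with tuning that depends on neither sparsity nor smoothness. His main result, \cite[Theorem 3.2]{a24}, concerns components of Sobolev smoothness $s_j$. Under a restricted eigenvalue condition it bounds the excess risk of the Slope classifier by a multiple of
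$$
\sqrt{\frac{d_0\ln(de/d_0)}{n}+\ln n\sum_j n^{-\frac{2s_j}{2s_j+1}}},
$$
and that of the Lasso classifier by the same expression with $\ln d$ in place of $\ln(de/d_0)$.

The argument in \cite{a24} estimates the approximation error and refers to Levy and Abramovich \cite{la23} for the statistical analysis. That work builds on the theory of Alquier, Cottet and Lecu\'e \cite{acl19}, which involves a Bernstein condition, a complexity function, a sparsity equation for the subdifferentials of the penalty, and peeling. Chinot, Lecu\'e and Lerasle \cite{cll20} used convexity to simplify the peeling step and to localize the Bernstein condition. Their theorem for penalized risk minimizers keeps the sparsity equation and assumes a sub-Gaussian class. Related bounds appear in \cite{d19} for Lipschitz losses with either a Slope or a group penalty, and in \cite{lzy23} for doubly sparse Gaussian regression.

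Here we give a direct proof that imports no oracle inequality. We combine the penalty and the $L_2$ distance into one norm, and show that the objective is larger on a small sphere of that norm than at its center. This takes one inequality for the penalty and one for the noise. No subdifferentials, fixed point equations or peeling are needed, and Lasso and Slope are treated together.

The ingredients have precedents. Localization by convexity is the method of van de Geer \cite{vdg08}; see also \cite[Chapter 6]{bg11} and \cite{cll20}. The inequality for sorted norms and the treatment of order statistics by exponential moments come from Bellec, Lecu\'e and Tsybakov \cite{blt18}. Our noise lemma is a counterpart of the complexity bound in \cite{la23}, and it applies Talagrand's inequality one feature at a time, as in \cite{ky10}.

We do not prove \cite[Theorem 3.2]{a24} without restriction, because it is false when $d$ is very large. Irrelevant features can then fit the labels by narrow spikes, and the relevant feature is discarded. We prove the same rates under the additional conditions of Theorem \ref{th:sobolev}.

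Section \ref{sec:model} recalls the classifiers, Section \ref{sec:bounds} states the bounds, and Section \ref{sec:example} gives the counterexample. The Appendix contains the proofs.

\section{SpAM classifier}\label{sec:model}

Let $n\ge4$, $\psi_0=1$ and $\psi_\ell(x)=\sqrt2\cos(\pi\ell x)$ for $\ell\ge1$. The model is
\begin{equation}\label{eq:model}
g(\bx)=\mu+\sum_{j\in\cJ}g_j(x_j),\qquad g_j=\sum_{\ell\ge0}\beta_{j\ell}\psi_\ell,\qquad |\cJ|=d_0\ge1,
\end{equation}
where some $g_j$ may vanish. Truncating each series at $\ell=n$ gives a function $g_n$. Let $B=(\beta_{j\ell})_{j\le d,\,1\le\ell\le n}$, with zero rows outside $\cJ$. We write $|\cdot|_q$ for vector norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_q$ for the $L_q$ norm under the law of $\bX$.

For non-increasing weights $\lambda_k\ge0$ and $\kappa_\ell>0$ and a matrix $A\in\mathbb R^{d\times n}$ with rows $A_j$, put
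$$
\pen{A}=\sum_{k=1}^d\lambda_k|A|_{(k)2}+\sum_{j=1}^d|A_j|_\kappa,
\qquad |b|_\kappa=\sum_{\ell=1}^n\kappa_\ell|b|_{(\ell)}.
$$
Here $|A|_{(k)2}$ is the $k$-th largest of the $|A_j|_2$, and $|b|_{(\ell)}$ is the $\ell$-th largest absolute entry of $b$. Let $\cF_n$ be the space of functions $f(\bx)=a+\sum_{j\le d}\sum_{\ell=1}^nA_{j\ell}\psi_\ell(x_j)$, and let $A(f)$ denote the matrix of $f$. Define
$$
L_n(f)=\frac1n\sum_{i=1}^n\Big\{\ln\big(1+e^{f(\bX_i)}\big)-Y_if(\bX_i)\Big\},\qquad L(f)=\mE L_n(f).
$$
The classifier is $\widehat\eta=I\{\widehat g\ge0\}$, where
\begin{equation}\label{eq:est}
\widehat g\in\arg\min_{f\in\cF_n}\big\{L_n(f)+\pen{A(f)}\big\}.
\end{equation}
If no minimizer exists, $\widehat\eta$ is arbitrary. The two choices of weights in \cite{a24}, each with the logarithm $\Lambda$ that appears in its rate, are
\begin{align*}
&\text{Lasso, }\widehat\eta_{sgL}:&\lambda_k&=C_1\sqrt{\frac{\ln d}{n}},&\kappa_\ell&=C_2\sqrt{\frac{\ln n}{n}},&\Lambda&=\ln d;\\
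&\text{Slope, }\widehat\eta_{sgS}:&\lambda_k&=C_1\sqrt{\frac{\ln(de/k)}{n}},&\kappa_\ell&=C_2\sqrt{\frac{\ln(ne/\ell)}{n}},&\Lambda&=\ln\frac{de}{d_0}.
\end{align*}

\section{Excess risk across function classes}\label{sec:bounds}

Given integers $1\le m_j\le n$, $j\in\cJ$, set
$$
r=\Big(\sum_{k\le d_0}\lambda_k^2\Big)^{1/2}+\Big(\sum_{j\in\cJ}\sum_{\ell\le m_j}\kappa_\ell^2\Big)^{1/2}.
$$

\begin{assumption}\label{as:design}
Every $X_j$ has a density bounded by $D$, and
$$
\nu=\inf\left\{\frac{{\rm Var}\big(\sum_{j,\ell}A_{j\ell}\psi_\ell(X_j)\big)}{\|A\|_F^2}:\ A\ne0,\ \pen{A}\le4r\|A\|_F\right\}>0.
$$
\end{assumption}

This is the weighted restricted eigenvalue condition of \cite{a24} with $c_0=4$, with two points made explicit. First, \cite{a24} bounds the truncation error under the law of $\bX$ by its Lebesgue $L_2$ norm, which is the role of $D$. Second, \cite{a24} writes second moments but treats the $\psi_\ell(X_j)$ as centered, so we use the variance. The two agree for uniform marginals. The features may be dependent and need not have a joint density.

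\subsection{Sobolev classes}

Suppose that
\begin{equation}\label{eq:sobolev}
\sum_{\ell\ge1}\ell^{2s_j}\beta_{j\ell}^2\le R_0,\qquad s_j>\tfrac12,\qquad j\in\cJ.
\end{equation}
Every such $g$ is bounded, and we fix $M\ge1$ with $|g|\le M$. The rate in \cite[Theorem 3.2]{a24} is
\begin{equation}\label{eq:rate}
\varepsilon_n=\sqrt{\frac1\nu\left(\frac{d_0\Lambda}{n}+T\ln n\right)},\qquad T=\sum_{j\in\cJ}n^{-\frac{2s_j}{2s_j+1}}.
\end{equation}

\begin{theorem}\label{th:sobolev}
Let $g$ satisfy \eqref{eq:model}, \eqref{eq:sobolev} and $|g|\le M$. Let Assumption \ref{as:design} hold with $m_j=\lfloor n^{1/(2s_j+1)}\rfloor$, and take $C_1,C_2\ge3200\sqrt D$. There are $c,C>0$, depending only on $C_1,C_2,D,R_0,M$, such that the sparse group Lasso and Slope classifiers both satisfy
\begin{equation}\label{eq:main}
\cE(\widehat\eta,\eta^*)\le C\varepsilon_n
\end{equation}
in each of the following cases:
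\begin{enumerate}
\item[(a)] $\varepsilon_n\le cn^{-1/4}$;
\item[(b)] $\ln d\le\sqrt n$, $|g_n|\le M$, and the minimum in \eqref{eq:est} is taken over $|f|\le M$.
\end{enumerate}
\end{theorem}

Case (a) concerns the original classifiers. It holds for all large $n$ if, for example, $d_0$ and the $s_j>1/2$ are fixed, $\nu$ stays away from zero and $\ln d=o(\sqrt n)$. Case (b) places no restriction on $d_0$ or $\nu$. It corresponds to the bounded setting in which \cite{acl19} verifies the Bernstein condition for the logistic loss, with a constant that also depends on $M$.

Apart from ensuring $\ln d\le\sqrt n$, the two cases and the constant $M$ serve only to establish curvature of $L$. The proof in \cite{a24} asserts that $L(f_1)-L(f_2)\ge\gamma\|f_1-f_2\|_2^2$ for some $\gamma>0$ and all pairs in $\cF_n$. This cannot hold globally, even for $f_2=g_n$, because $L$ is Lipschitz. If it is assumed just for $f_2=g_n$ and $f_1$ on the small sphere of Proposition \ref{pr:general}, our proof gives \eqref{eq:main} for the original classifiers and all $d_0$ and $\nu$ whenever $\ln d\le\sqrt n$.

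\subsection{Analytic functions}

The same argument applies to exponentially decaying coefficients.

\begin{theorem}\label{th:analytic}
Replace \eqref{eq:sobolev} by $\sum_{\ell\ge1} e^{2\alpha_j\ell}\beta_{j\ell}^2\le R_0$, where $\alpha_j\ge\alpha>0$. Then Theorem \ref{th:sobolev} holds with
$$
m_j=\min\Big\{n,\Big\lceil\frac1{2\alpha_j}\ln\frac n{\ln n}\Big\rceil\Big\},\qquad T=\frac1n\sum_{j\in\cJ}m_j,
$$
and with constants that also depend on $\alpha$.
\end{theorem}

The term $T\ln n$ is now of order $d_0\ln^2n/n$ for fixed $\alpha_j$. This agrees with the intermediate bound in the proof of \cite[Theorem 3.4]{a24}. The statement there has one logarithm fewer, which we do not claim. The wavelet classifiers and the minimax lower bounds of \cite{a24} are not treated here.

\section{A counterexample}\label{sec:example}

Let $\bX$ be uniform on $[0,1]^d$ and let
$$
g(\bx)=\theta\cos(\pi x_1),\qquad 0<\theta\le1.
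$$
Then $d_0=D=\nu=M=1$, and \eqref{eq:sobolev} holds for any fixed $s_1>1/2$ once $\theta^2\le2R_0$. All hypotheses of \cite[Theorem 3.2]{a24} are met, whatever the value of $c_0$.

\begin{theorem}\label{th:counter}
In this model fix any $C_1,C_2>0$, and let $n\to\infty$ with $\ln d=o(n)$, so that $\varepsilon_n\to0$.
\begin{enumerate}
\item If $\ln d\ge\sqrt n\ln^2n$, there is a sequence $\theta=\theta_n\to0$ for which $\cE(\widehat\eta_{sgL},\eta^*)/\varepsilon_n\to\infty$.
\item If $\ln d\ge n^{5/6}\ln^2n$ and $\theta$ is fixed, then $\liminf\cE(\widehat\eta,\eta^*)\ge\theta/7$ for both $\widehat\eta_{sgL}$ and $\widehat\eta_{sgS}$.
\end{enumerate}
\end{theorem}

Thus both parts of \cite[Theorem 3.2]{a24} need a further hypothesis. In part 1, the choice $\ln d\sim\sqrt n\ln^2n$ gives $\varepsilon_n\sim n^{-1/4}\ln n$. For the Lasso, the threshold in Theorem \ref{th:sobolev}(a) is therefore sharp up to a logarithm.

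Two questions about the unconstrained classifiers are not settled here. One is whether \eqref{eq:main} holds without a curvature assumption when $\ln d\le\sqrt n$ but (a) fails. The other is the exact threshold in $d$ for Slope.

\appendix
\section{Appendix}

We use two classical inequalities besides Hoeffding's. Let $\sigma_1,\dots,\sigma_n$ be independent random signs, independent of the data. All our suprema are of continuous functions on finite-dimensional compact sets, so they can be taken over countable sets.

\emph{Symmetrization and contraction} (\cite[Lemma 2.3.1]{vw96} and \cite[Theorem 4.12]{lt91}). The loss is $1$-Lipschitz. Hence, for fixed $f$, a class of functions $h$, and a convex non-decreasing $\Phi\ge0$,
\begin{equation}\label{eq:contr}
\mE\,\Phi\Big(\sup_h\big|(L_n-L)(f+h)-(L_n-L)(f)\big|\Big)\le\mE\,\Phi\Big(4\sup_h\Big|\frac1n\sum_i\sigma_ih(\bX_i)\Big|\Big).
\end{equation}

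\emph{Talagrand's inequality}, in the form of \cite{b02}. Let $V=\sup_f\frac1n\sum_if(Z_i)$, where the $Z_i$ are i.i.d.\ and each $f$ satisfies $\mE f=0$, $\mE f^2\le\varsigma^2$ and $|f|\le H$. For $u>0$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:tal}
V\le\mE V+\sqrt{\frac{2u(\varsigma^2+2H\mE V)}n}+\frac{Hu}{3n}\le2\mE V+\varsigma\sqrt{\frac{2u}n}+\frac{4Hu}{3n}.
\end{equation}

\subsection{Proofs of the upper bounds}

We first prove a bound that does not refer to smoothness. Put $\phi_{j\ell}(\bx)=\psi_\ell(x_j)-\mE\psi_\ell(X_j)$, so that $|\phi_{j\ell}|\le2\sqrt2<3$. We always write $h\in\cF_n$ as
$$
h=a+\sum_{j,\ell}A_{j\ell}\phi_{j\ell},\qquad\text{so that}\qquad \|h\|_2^2=a^2+{\rm Var}\,h(\bX).
$$
Let $B'$ be obtained from $B$ by keeping the first $m_j$ entries of each row $j\in\cJ$ and setting the others to zero.

\begin{lemma}[penalty]\label{lem:pen}
For every $h\in\cF_n$,
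$$
\pen{B+A}-\pen{B}\ge\frac12\pen{A}-\frac{2r}{\sqrt\nu}\|h\|_2-2\pen{B-B'}.
$$
\end{lemma}

\begin{proof}
A sorted norm $|\cdot|_\omega$ is the maximum of the weighted sums over all assignments of weights to positions. Let $x$ be supported on $m$ positions and put $\Omega^2=\sum_{k\le m}\omega_k^2$. Assign the first $m$ weights to those positions in the order of $|x_i|$, and the other weights to the other positions in the order of $|y_i|$. By Cauchy--Schwarz,
$$
|x+y|_\omega\ge|x|_\omega-\Omega|y|_2+\sum_{k>m}\omega_k|y|_{(k)}\ge|x|_\omega+|y|_\omega-2\Omega|y|_2.
$$
This also holds when the entries are vectors. Apply it across the rows and within each row, and use Cauchy--Schwarz over $j\in\cJ$, to get
$$
\pen{B'+A}\ge\pen{B'}+\pen{A}-2r\|A\|_F.
$$
Outside the cone of Assumption \ref{as:design} we have $r\|A\|_F\le\frac14\pen A$, and inside it $r\|A\|_F\le r\|h\|_2/\sqrt\nu$. Replacing $B'$ by $B$ costs at most $2\pen{B-B'}$.
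\end{proof}

Define the reference weights $v_k=\sqrt{\ln(d/k)/n}$ and $w_\ell=\sqrt{\ln(ne/\ell)/n}$. For $b\in\mathbb R^n$,
\begin{equation}\label{eq:w}
|b|_1\le\sqrt n\,|b|_w,\qquad w_1|b|_2\le|b|_w.
\end{equation}
The first bound holds because $w_\ell\ge n^{-1/2}$. For the second, $|b|_w\ge\ell w_\ell|b|_{(\ell)}$ gives $|b|_w^2\ge\sum_\ell\ell w_\ell^2|b|_{(\ell)}^2$, and $\ell w_\ell^2$ increases with $\ell$.

\begin{lemma}[noise]\label{lem:noise}
If $\ln d\le\sqrt n$, then with probability at least $1-2/n$,
$$
\Big|\frac1n\sum_i\sigma_ih(\bX_i)\Big|\le\sqrt2\,w_1|a|+70\sqrt D\,\|A\|_{v,w}\qquad\text{for all }h\in\cF_n.
$$
\end{lemma}

\begin{proof}
Put $\xi_{j\ell}=\frac1n\sum_i\sigma_i\phi_{j\ell}(\bX_i)$ and fix a row $j$. Hoeffding's lemma gives $\mE e^{t\xi_{j\ell}}\le e^{4t^2/n}$. Averaging over a centered Gaussian $t$ of variance $n/16$ shows that $S=\frac1n\sum_\ell e^{n\xi_{j\ell}^2/32}$ has mean at most $\sqrt2$. Since $S\ge1$,
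$$
|\xi_j|_{(\ell)}^2\le\frac{32}n\ln\frac{nS}\ell\le32Sw_\ell^2,
\qquad\text{and so}\qquad
\mE\sup_{|b|_w\le1}\langle\xi_j,b\rangle\le\mE\sqrt{32S}\le7.
$$

Let $U_j$ be the least $u\ge0$ such that
$$
\langle\xi_j,b\rangle\le28\sqrt D\,\big(|b|_w+\sqrt{u/n}\,|b|_2\big)\qquad\text{for all }b.
$$
For $0<u\le3\sqrt n$, apply \eqref{eq:tal} to the supremum of $\langle\xi_j,b\rangle$ over $|b|_w+\sqrt{u/n}\,|b|_2\le1$. Here $\mE V\le7$, the density bound gives $\varsigma^2=Dn/u$, and \eqref{eq:w} gives $H=3\sqrt n$. As $D\ge1$, the right side of \eqref{eq:tal} is at most $14+\sqrt{2D}+12\le28\sqrt D$. Hence $P(U_j>u)\le e^{-u}$.

By Markov's inequality, the $k$-th largest of the $U_j$ satisfies $P(U_{(k)}>u)\le de^{-u}/k$. Take $u=\ln(d/k)+2\ln n\le3\sqrt n$ for $k=1,2,4,\dots$. There are at most $1+\log_2d\le n$ such values of $k$. By monotonicity, with probability at least $1-1/n$, every $k\le d$ satisfies
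$$
U_{(k)}\le\ln(2d/k)+2\ln n,\qquad\text{and hence}\qquad\sqrt{U_{(k)}/n}\le v_k+\sqrt2\,w_1.
$$
Summing over rows, the rearrangement inequality and \eqref{eq:w} give
$$
\sum_j\langle\xi_j,A_j\rangle\le28\sqrt D\Big(\sum_kv_k|A|_{(k)2}+(1+\sqrt2)\sum_j|A_j|_w\Big)\le70\sqrt D\,\|A\|_{v,w}.
$$
Finally, $P(|\frac1n\sum_i\sigma_i|>\sqrt2\,w_1)\le1/n$ by Hoeffding's inequality.
\end{proof}

Set $K=2240\sqrt D$. When $C_1,C_2\ge3200\sqrt D$, both the Lasso and the Slope weights satisfy $\lambda_k\ge Kv_k$ and $\kappa_\ell\ge Kw_\ell$. Fix $\delta\ge r/\sqrt\nu$ and define a norm on $\cF_n$ by
$$
N(h)=\pen A+\delta\|h\|_2.
$$
A matrix with one nonzero entry lies in the cone of Assumption \ref{as:design}, so $\nu\le2$ and $\delta\ge Kw_1/\sqrt2$. Together with \eqref{eq:w} and $|a|\le\|h\|_2$, this gives
\begin{equation}\label{eq:sup}
\sup_{\bx}|h(\bx)|\le|a|+3\sum_j|A_j|_1\le\frac{3\sqrt n}K\,N(h).
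\end{equation}

\begin{proposition}\label{pr:general}
Let $\ln d\le\sqrt n$, and let the minimum in \eqref{eq:est} be taken over a closed convex set $\cH\subseteq\cF_n$ containing $g_n$. Let $\gamma>0$ and
\begin{equation}\label{eq:rho}
\rho\ge8\big(\delta^2/\gamma+\pen{B-B'}+\|g-g_n\|_1\big).
\end{equation}
Suppose that, whenever $N(h)=\rho$ and $g_n+h\in\cH$,
\begin{equation}\label{eq:curv}
L(g_n+h)-L(g_n)\ge\gamma\|h\|_2^2-2\|g-g_n\|_1.
\end{equation}
Then $\cE(\widehat\eta,\eta^*)\le\rho/\delta+\|g-g_n\|_1+n^{-1/2}$.
\end{proposition}

\begin{proof}
Let
$$
Z=\sup_{N(h)\le\rho}\big|(L_n-L)(g_n+h)-(L_n-L)(g_n)\big|,\qquad
W=\sup_{N(h)\le1}\Big|\frac1n\sum_i\sigma_ih(\bX_i)\Big|.
$$
By Lemma \ref{lem:noise}, $W\le70\sqrt D/K=1/32$ with probability at least $1-2/n$. By \eqref{eq:sup}, $W\le3\sqrt n/K$ always. So \eqref{eq:contr} with $\Phi(z)=(8z/\rho-1)_+$ gives
$$
P(Z>\rho/4)\le\mE(32W-1)_+\le\frac2n\cdot\frac{96\sqrt n}K\le n^{-1/2}.
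$$

Suppose that $Z\le\rho/4$, $N(h)=\rho$ and $g_n+h\in\cH$. Use \eqref{eq:curv}, Lemma \ref{lem:pen} and $\pen A=\rho-\delta\|h\|_2$. The objective at $g_n+h$ exceeds its value at $g_n$ by at least
$$
\frac\rho4+\gamma\|h\|_2^2-\frac52\delta\|h\|_2-2\pen{B-B'}-2\|g-g_n\|_1.
$$
This is positive by \eqref{eq:rho}, because $\gamma t^2-\frac52\delta t>-2\delta^2/\gamma$ for all $t$. By convexity, a minimizer exists and every minimizer has $N(\widehat g-g_n)<\rho$. In particular $\|\widehat g-g_n\|_2\le\rho/\delta$.

Wherever $\widehat\eta\ne\eta^*$ we have $|2p-1|\le|g|\le|\widehat g-g|$. Therefore
$$
R(\widehat\eta)-R(\eta^*)=\big\|(2p-1)I\{\widehat\eta\ne\eta^*\}\big\|_1\le\rho/\delta+\|g-g_n\|_1.
$$
The event $Z>\rho/4$ adds at most $n^{-1/2}$ to the expectation.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:sobolev}}

We may assume $\varepsilon_n\le1$. Put $q^2=\nu\varepsilon_n^2\le2\varepsilon_n^2$. Since $\ln d\le nq^2$, case (a) with $c\le1/2$ also implies $\ln d\le\sqrt n$. The bounds $\sum_{k\le d_0}\ln(de/k)\le2d_0\ln(de/d_0)$ and $\kappa_1^2\le2C_2^2\ln n/n$ give $r\le\sqrt2(C_1+C_2)q$. We can therefore take $\delta=\sqrt2(C_1+C_2)\varepsilon_n$.

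\emph{Approximation.} Let $t_j=n^{1/(2s_j+1)}$, so that $T=\sum_{j\in\cJ}t_j/n$. By \eqref{eq:sobolev} and Cauchy--Schwarz,
$$
|B_j-B_j'|_2^2\le R_0\frac{t_j}n,\qquad
|B_j-B'_j|_1^2\le R_0\,t_j^{1-2s_j}\sum_{\ell=2}^n\frac1\ell\le R_0\,t_j^2\,\frac{\ln n}n.
$$
Consequently
$$
\pen{B-B'}\le r\sqrt{R_0T}+C_2\sqrt{2R_0}\;T\ln n.
$$
The density bound and $s_j>1/2$ also give
$$
\|g-g_n\|_1\le\sqrt{DR_0}\sum_{j\in\cJ}n^{-s_j}\le\sqrt{DR_0}\;T.
$$
Both quantities are $O(q^2)$. So \eqref{eq:rho} holds with $\gamma=e^{-3M}/8$ and $\rho=C'\varepsilon_n^2$, where $C'$ depends only on $C_1,C_2,D,R_0,M$.

\emph{Curvature.} Every $h$ occurring in \eqref{eq:curv} satisfies $|h|\le2M$. In case (a) this follows from \eqref{eq:sup} once $C'c^2\le1$. In case (b) it holds because $g_n$ and $g_n+h$ are both bounded by $M$. The function $t\mapsto\ln(1+e^t)-p(\bx)t$ is stationary at $g(\bx)$, and its second derivative is at least $e^{-|t|}/4$. Taylor's formula gives $L(g+h)-L(g)\ge\gamma\|h\|_2^2$. Since the loss is $1$-Lipschitz, \eqref{eq:curv} follows.

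Each of the three terms in Proposition \ref{pr:general} is $O(\varepsilon_n)$, which proves \eqref{eq:main}.\qed

\subsubsection{Proof of Theorem \ref{th:analytic}}

Only the approximation step changes. Either $m_j=n$ and $B_j=B_j'$, or $e^{-2\alpha_jm_j}\le\ln n/n$. In both cases
$$
|B_j-B'_j|_2^2\le R_0\frac{\ln n}n,\qquad|B_j-B'_j|_1^2\le\frac{R_0}{2\alpha}\,\frac{\ln n}n.
$$
Also $\|g-g_n\|_1\le d_0\sqrt{DR_0}\,e^{-\alpha n}$. Since $T\ge d_0/n$, both $\pen{B-B'}$ and $\|g-g_n\|_1$ are again $O(q^2)$.\qed

\subsection{Proof of the counterexample (Theorem \ref{th:counter})}

We show that, with probability tending to one, no minimizer uses the first feature. The scheme is the primal--dual witness method \cite{w09}.

For $I=\{1\}$ or $I=\{1,2\}$, an \emph{$I$-fit} is a minimizer of the objective in \eqref{eq:est} among functions whose rows in $I$ vanish. It exists unless all labels agree, which has probability $2^{1-n}$. Let $\zeta_i\in(-1,1)$ be $Y_i$ minus the fitted probability. These residuals are unique, by strict convexity of the loss, and they are functions of the labels and the features outside $I$. Define the scores $z_{j\ell}=\frac1n\sum_i\zeta_i\psi_\ell(X_{ij})$.

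\emph{Step 1: the residuals are small.} Consider the Fej\'er kernel
$$
F(x)=\Big|\frac1n\sum_{\ell=1}^ne^{{\rm i}\pi\ell x}\Big|^2=\frac1n+\sum_{\ell=1}^nb_\ell\psi_\ell(x),\qquad b_\ell=\frac{\sqrt2}n\Big(1-\frac\ell n\Big).
$$
It is nonnegative, has integral $1/n$, and is at least $1/2$ on $[0,\frac1{4n}]$. Also $|b|_1\le1$ and $|b|_2\le n^{-1/2}$. For $j\notin I$, optimality of the fit in the directions $\pm F(x_j)$ gives
\begin{equation}\label{eq:kkt}
\Big|\sum_i\zeta_iF(X_{ij})\Big|\le n\big(\lambda_1|b|_2+\kappa_1|b|_1\big)=O(\sqrt{n\ln n}).
\end{equation}

Let $k=\lfloor\ln d/(2\ln(4n))\rfloor$, so that $1\le k\le n$ for large $n$. Fix a set $S$ of at most $k$ observations. Independently for each $j$, the event
$$
X_{ij}\le\frac1{4n}\ \text{ for all }i\in S,\qquad\sum_{i\notin S}F(X_{ij})\le2
$$
has probability at least $\frac12(4n)^{-k}\ge1/(2\sqrt d)$, by Markov's inequality. Hence every such $S$ has such a feature $j\notin I$, except with probability at most $2^ne^{-(d-2)/(2\sqrt d)}\le2^{-n}$.

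If the residuals have the same sign on $S$, then \eqref{eq:kkt} for this $j$ gives $\sum_{i\in S}|\zeta_i|=O(\sqrt{n\ln n})$. The sample splits into at most $n/k+2$ such sets. So for some constant $C$, with probability at least $1-2^{2-n}$,
\begin{equation}\label{eq:res}
\frac1n\sum_i|\zeta_i|\le\tau:=C\,\frac{\sqrt n\,(\ln n)^{3/2}}{\ln d}.
\end{equation}
In part 1 we have $\tau\to0$, and in part 2 we have $\tau=o(n^{-1/3})$.

\emph{Step 2: the omitted scores are small.} Condition on the labels and the features outside $I$, and suppose that \eqref{eq:res} holds. The $X_{i1}$ are then independent, with densities $1\pm\tanh(\frac\theta2\cos\pi x)$. By Bessel's inequality, the conditional mean of $z_1$ satisfies $|\bar z_1|_2\le\theta\tau/2$. If $2\in I$, the $X_{i2}$ are independent and uniform, so $\bar z_2=0$.

Since $\sum_i\zeta_i^2\le n\tau$, Hoeffding's inequality applies to each score. For each $j\in I$, both \eqref{eq:res} and
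\begin{equation}\label{eq:score}
|z_j-\bar z_j|_\infty<\kappa_n
\end{equation}
hold except with probability at most $\chi_n=2^{2-n}+2n\exp(-n\kappa_n^2/(4\tau))$. In part 1, $\chi_n\to0$. In part 2, $\chi_n=o(e^{-n^{1/3}})$ for both penalties.

\emph{Step 3: deleting rows.} Let $G$ be the objective with $L_n$ replaced by its tangent at the $I$-fit. Then $G$ lies below the objective and agrees with it at the fit. The fit also minimizes $G$ among functions whose rows in $I$ vanish.

Deleting a row $A_j$ adds $\langle z_j,A_j\rangle$ to the tangent and lowers the penalty by at least $\kappa_n|A_j|_1$. If at most $Q$ other rows are nonzero, it lowers the penalty by a further $\lambda_{Q+1}|A_j|_2$. In particular, deleting a row with $|z_j|_\infty<\kappa_n$ does not increase $G$.

Take $I=\{1\}$ and $Q=\#\{j\ge2:|z_j|_\infty\ge\kappa_n\}$, with $Q=0$ if the fit does not exist. Suppose that \eqref{eq:res} and \eqref{eq:score} hold and that
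\begin{equation}\label{eq:weak}
\theta\tau\le\lambda_{Q+1}.
\end{equation}
Given any $f$ with $A_1\ne0$, delete all rows $j\ge2$ not counted in $Q$, and then delete the first row. The last deletion strictly decreases $G$, because $\langle z_1,A_1\rangle\le\kappa_n|A_1|_1+\frac12\theta\tau|A_1|_2$. So the objective is strictly larger at $f$ than at the fit, and $f$ is not a minimizer.

\emph{Step 4: verifying \eqref{eq:weak}.} In part 1, all the $\lambda_k$ equal one value $\lambda\asymp\varepsilon_n$. Take $\theta=\min(\sqrt\lambda,\lambda/\tau)$. Then \eqref{eq:weak} holds, $\theta\to0$ and $\theta/\varepsilon_n\to\infty$.

In part 2, suppose that a $\{1,2\}$-fit has $|z_2|_\infty<\kappa_n$. By Step 3 it is also a $\{1\}$-fit, so the index $2$ is not counted in $Q$. Symmetry among the features $2,\dots,d$ gives $\mE Q\le d\chi_n$. Hence $Q+1\le de^{-n^{1/3}}$ with probability tending to one. On that event $\lambda_{Q+1}\ge C_1n^{-1/3}\ge\tau$ for both penalties and large $n$.

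In both parts, $\widehat\eta$ therefore ignores $x_1$ with probability tending to one. The label is a fair coin independent of $X_2,\dots,X_d$, so such a rule has error $1/2$. Its excess over the Bayes error is
$$
\frac12\,\mE\Big|\tanh\Big(\frac\theta2\cos\pi X_1\Big)\Big|\ge\frac{0.92\,\theta}{2\pi}>\frac\theta7,
$$
because $\tanh t\ge0.92\,t$ on $[0,\frac12]$. Both claims follow.\qed

\begin{thebibliography}{99}

\bibitem{a24} F. Abramovich. Classification by sparse generalized additive models. \emph{Electron. J. Stat.} 18 (2024), 2021--2041. arXiv:2212.01792.

\bibitem{acl19} P. Alquier, V. Cottet and G. Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.} 47 (2019), 2117--2144.

\bibitem{blt18} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46 (2018), 3603--3642.

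\bibitem{b02} O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334 (2002), 495--500.

\bibitem{bg11} P. B\"uhlmann and S. van de Geer. \emph{Statistics for High-Dimensional Data}. Springer, 2011.

\bibitem{cll20} G. Chinot, G. Lecu\'e and M. Lerasle. Robust high dimensional learning for Lipschitz and convex losses. \emph{J. Mach. Learn. Res.} 21 (2020). arXiv:1905.04281.

\bibitem{d19} A. Dedieu. Improved error rates for sparse (group) learning with Lipschitz loss functions. arXiv:1910.08880, 2019.

\bibitem{hss22} A. Haris, N. Simon and A. Shojaie. Generalized sparse additive models. \emph{J. Mach. Learn. Res.} 23 (2022). arXiv:1903.04641.

\bibitem{ky10} V. Koltchinskii and M. Yuan. Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38 (2010), 3660--3695.

\bibitem{lt91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

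\bibitem{la23} T. Levy and F. Abramovich. Generalization error bounds for multiclass sparse linear classifiers. \emph{J. Mach. Learn. Res.} 24 (2023). arXiv:2204.06264.

\bibitem{lzy23} Z. Li, Y. Zhang and J. Yin. Sharp minimax optimality of LASSO and SLOPE under double sparsity assumption. arXiv:2308.09548, 2023.

\bibitem{mgb09} L. Meier, S. van de Geer and P. B\"uhlmann. High-dimensional additive modeling. \emph{Ann. Statist.} 37 (2009), 3779--3821.

\bibitem{rllw09} P. Ravikumar, J. Lafferty, H. Liu and L. Wasserman. Sparse additive models. \emph{J. R. Stat. Soc. B} 71 (2009), 1009--1030.

\bibitem{vdg08} S. van de Geer. High-dimensional generalized linear models and the Lasso. \emph{Ann. Statist.} 36 (2008), 614--645.

\bibitem{vw96} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{w09} M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55 (2009), 2183--2202.

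\end{thebibliography}

\end{document}
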